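\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dm}{d_{\min}}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{lmm}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}[section]

\begin{document}

\title[Sedimentation of particle pairs]{Sedimentation of particle pairs:\\
a short derivation and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit Mecherbet's kinetic model for $N$ pairs of spheres settling in a
Stokes flow. We replace the method of reflections by one superposition of
two-sphere flows and one energy estimate, and we need no smallness assumption.
The limit equation is not the published one. The two spheres of a pair shield
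each other from the ambient velocity gradient, and this changes the orientation
drift at leading order. We construct particle trajectories, with initially
aligned pairs, whose limit violates the published equation. When the distance
between pairs is of the critical order $N^{-1/2}$, our equation also contains a
bounded term of mean zero which we are not able to remove.
\end{abstract}
\maketitle

\section*{Introduction}
We study a cloud of small spheres which fall, without inertia, through a viscous
fluid. Jabin and Otto \cite{JO} identified the regime in which the spheres do not
interact. For denser clouds of well separated spheres, H\"ofer \cite{Hofer} and
Mecherbet \cite{M19} derived a transport equation coupled to the Stokes system;
see \cite{HS} for later developments. The orientation of a non-spherical particle
is harder to follow, since it responds to the gradient of the velocity. Duerinckx
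\cite{Du} derived kinetic equations for orientations under a weaker scaling of
gravity. H\"ofer, Mecherbet and Schubert \cite{HMS} showed that orientations can
depend on the microscopic arrangement of the cloud.

In \cite{M}, Mecherbet considered a cloud of pairs, the gap inside each pair
being comparable to the radius. Her main theorem gives a kinetic equation for the
centres and orientations of the pairs. Its proof, the only one we know, uses a
reflection series for the flow and two more for auxiliary flows. Our purpose is
to give a simpler derivation. It shows that the statement has to be amended. We
therefore prove a corrected theorem, and we prove that a correction is necessary.

Here is the microscopic model of \cite{M}. Pair number $i$ occupies
$B^i=B(x_1^i,R)\cup B(x_2^i,R)$, and the spheres translate without rotating. The
fluid is at rest at infinity and, for $1\le i\le N$ and $\alpha=1,2$,
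\begin{equation}\label{micro}
\left\{
\begin{array}{ll}
-\Delta u^N+\nabla p^N=0,\quad \div u^N=0
   &\text{outside }\bigcup_i\overline{B^i},\\[2pt]
u^N=\dot x^i_\alpha&\text{on }\overline{B(x^i_\alpha,R)},\\[2pt]
\displaystyle\int_{\partial B(x^i_\alpha,R)}
 \big(\nabla u^N+(\nabla u^N)^\top-p^N\mathbb I\big)n\,d\sigma=-mg .
\end{array}\right.
\end{equation}
The scaling is $R=\frac{r_0}{2N}$ and $mg=6\pi R\,\kappa g$, where $r_0>0$ and
the settling velocity $\kappa g\ne0$ of a single sphere are fixed.

\subsection{Assumptions and main results}
Set
\[
x^i_+=\frac{x_1^i+x_2^i}2,\qquad \xi_i=\frac{x_1^i-x_2^i}{2R},\qquad
\mu^N=\frac1N\sum_i\delta_{(x_+^i,\xi_i)},\qquad
\rho^N=\frac1N\sum_i\delta_{x_+^i},
\]
and $d_{ij}=|x_+^i-x_+^j|$, $d_i=\min_{j\ne i}d_{ij}$, $\dm=\min_id_i$. We
consider solutions of \eqref{micro} on $[0,T]$, for all large $N$, under the
assumptions of \cite{M}.
\begin{itemize}
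\item[(A1)] $M_2\le|\xi_i(t)|\le M_1$, with constants $M_1>M_2>1$.
\item[(A2)] $\mu^N(t)\,dt$ converges weakly to a measure $\mu=\mu(t)\,dt$, and
$\mu^N(0)$ converges weakly to a probability measure $\mu_0$.
\item[(A3)] The first marginal $\rho(t)$ of $\mu(t)$ is a probability density,
$\rho\in L^\infty((0,T)\times\R^3)$, and the infinite Wasserstein distance
$W_\infty(t)=W_\infty(\rho^N(t),\rho(t))$ tends to $0$ uniformly in $t$.
\item[(A4)] $W_\infty^3(t)\le\mathcal E_1\dm^2(t)$, with a constant
$\mathcal E_1$.
\end{itemize}
The convergence of $\mu^N(0)$ is implicit in \cite{M}. Let $u$ be the decaying
solution of
\begin{equation}\label{stokes}
-\Delta u+\nabla p=6\pi r_0\,\rho\,\kappa g,\qquad\div u=0\qquad\text{in }\R^3.
\end{equation}
It is asserted in \cite[Theorem 0.1]{M} that, if $\mu_0$ is a bounded density and
$r_0\max(\|\rho\|_\infty,\|\rho\|_\infty^{1/3})$ is small, then
\begin{equation}\label{printed}
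\partial_t\mu+\div_x\big[(\A(\xi)^{-1}\kappa g+u)\mu\big]
+\div_\xi\big[(\nabla u\,\xi)\,\mu\big]=0,\qquad \mu(0)=\mu_0 .
\end{equation}
Here $-6\pi R\,\A(\xi)U$ is the drag on each sphere of an isolated pair moving
with velocity $U$.

We need a second coefficient. A weightless pair placed in a linear flow
$x\mapsto Gx$, with $\operatorname{tr}G=0$, moves according to a law
$\dot\xi=\M(\xi)[G]$ which is linear in $G$; see Proposition \ref{pair}.

\begin{thrm}\label{main}
Assume \textup{(A1)--(A4)}, with arbitrary $r_0$ and $\mu_0$. Then $\mu$ is a
weak solution of
\begin{equation}\label{model}
\partial_t\mu+\div_x\big[(\A(\xi)^{-1}\kappa g+u)\mu\big]
+\div_\xi\big[\M(\xi)[\nabla u+H]\,\mu\big]=0,\qquad\mu(0)=\mu_0,
\end{equation}
where $u$ is given by \eqref{stokes} and $H(t,x,\xi)$ is a bounded field of
trace-free matrices such that
\begin{gather}
\int\varphi(t,x)H\,d\mu=0\qquad\text{for all }
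 \varphi\in C^1_c([0,T]\times\R^3),\label{mean}\\
\int|H|\,d\mu\le C\liminf_{N\to\infty}\int_0^T\frac1N\sum_i
 (Nd_i^2)^{-2/5}\,dt.\label{size}
\end{gather}
In particular $H=0$ in each of the following cases: $\inf_tN\dm^2\to\infty$;
$\sup_tW_\infty^3/\dm^2\to0$; $\mu$ has the form $\rho\otimes\delta_{F(t,x)}$.
\end{thrm}

The second result shows that $\M(\xi)[\nabla u]$ cannot be replaced by
$\nabla u\,\xi$.

\begin{thrm}\label{counter}
Set $\B(\xi)[G]=G\xi-\M(\xi)[G]$, and let $r_0>0$ be arbitrary.
\begin{enumerate}
\item[(i)] If $E$ and $\Omega$ are the symmetric and skew parts of $G$, then for
$|\xi|\ge2$
\begin{equation}\label{far}
\B(\xi)[G]=\frac58\frac{(\xi\cdot E\xi)\,\xi}{|\xi|^5}
+\frac14\frac{\Omega\xi}{|\xi|^3}+O\Big(\frac{|G|}{|\xi|^{3}}\Big).
\end{equation}
\item[(ii)] There is a bounded, compactly supported density $\mu_0$ such that
\eqref{printed} fails for every sequence satisfying \textup{(A1)--(A4)} with this
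initial datum.
\item[(iii)] There are $T>0$ and solutions of \eqref{micro} satisfying
\textup{(A1)--(A4)}, with $\mu_0=\rho_0\otimes\delta_{\xi_0}$ and
$\sup_tW_\infty^3/\dm^2\to0$, for which \eqref{printed} fails. The constants
$M_1,M_2,\mathcal E_1$ and the bound on $\rho$ do not depend on $r_0$, so the
smallness condition of \cite{M} can also be met.
\end{enumerate}
\end{thrm}

\begin{rmrk}[Comparison with \cite{M}]
The term $\B$ is lost in \cite[Proposition 3.2]{M}. The remainder in the relative
velocity of a pair is stated there to be $O(R^{3/2})$, whereas it is of order
$R$. For freely rotating spheres, the corresponding effect was computed by
Batchelor and Green \cite{BG}. The term $H$ corresponds to the contribution
$W_\infty^3/\dm^2$ in \cite[Proposition B.2]{M}. This contribution is omitted in
\cite[Section 4.2]{M}, although (A4) only makes it bounded.
\end{rmrk}

\begin{rmrk}[What is not proved]
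We do not know whether (A1)--(A4) alone force $H=0$. They allow each pair to have
a neighbour at distance $N^{-1/2}$, which creates a velocity gradient of order
one. The question is whether such neighbours can stay together. Also, the datum
in (iii) is singular in $\xi$. For the bounded datum in (ii) we do not construct
a sequence satisfying the assumptions; we show that the published statement can
hold for this datum only vacuously. The two other theorems of \cite{M} are not
considered here.
\end{rmrk}

The idea of the proof is to place each pair, from the start, in the linear flow
created by point forces at the other pairs. The sum of the resulting flows
violates the rigidity constraint so little that an energy estimate gives
$\dot\xi_i$ in mean square. This is enough for a weak formulation. No series has
to converge, so nothing has to be small.

The tools are known. The description of \eqref{micro} by orthogonal projections
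comes from \cite{Luke,HV,Hofer}. Lemma \ref{ext} is standard in the theory of
effective viscosity \cite{NS,GVH}. The work closest in method is that of
G\'erard-Varet and H\"ofer \cite{GVH}, who control a superposition of one-sphere
flows by energy and duality. Singular sums are estimated through $W_\infty$ as in
Hauray \cite{Hauray} and in \cite{M}. Property \eqref{mean} uses the
symmetrization familiar from vortex dynamics \cite{Sch}.

\subsection{Outline of the paper}
Section \ref{s1} treats one pair, Section \ref{s2} computes the velocities in the
cloud, and Section \ref{s3} passes to the limit. Together with the counting lemma
of Appendix \ref{appA}, they form the whole proof of Theorem \ref{main}. Section
\ref{s4} and Appendix \ref{appB} serve only for Theorem \ref{counter}.

\subsection{Notations}
We write $\lesssim$ and $O(\cdot)$ for bounds whose constants are independent of
$N$, of time and of the particle indices. With the Oseen tensor $\Phi$, we set
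\[
\Phi(x)=\frac1{8\pi}\Big(\frac{\mathbb I}{|x|}+\frac{x\otimes x}{|x|^3}\Big),
\qquad K=6\pi r_0\,\Phi\,\kappa g,\qquad
K_\varepsilon=\big(1-\chi(\cdot/\varepsilon)\big)K,
\]
where $\chi\in C_c^\infty(B(0,1))$ is radial and equals $1$ on $B(0,1/2)$. Thus
$u=K*\rho$ and $K/N=2\Phi\,mg$. We also set
\[
v_i=\frac1N\sum_{j\ne i}K(x^i_+-x^j_+),\qquad
G_i=\frac1N\sum_{j\ne i}\nabla K(x^i_+-x^j_+),\qquad
S_k=\max_i\frac1N\sum_{j\ne i}\frac1{d_{ij}^k}.
\]

Let $\cH$ be the Hilbert space of divergence-free fields $v\in L^6(\R^3)$ with
$\nabla v\in L^2$. Its scalar product is
$\langle v,w\rangle=\int\nabla v:\nabla w$ and its norm is $\|\cdot\|$. For a
union $B$ of disjoint balls of radius $R$, put
\[
\cH_B=\{v\in\cH:\nabla v=0\text{ in }B\},\qquad
\ell_B(v)=\frac{mg}{|B(0,R)|}\cdot\int_Bv .
\]
With $B=\bigcup_iB^i$, the weak form of \eqref{micro} is
\begin{equation}\label{weak}
u^N\in\cH_B,\qquad\langle u^N,v\rangle=\ell_B(v)\quad\text{for all }v\in\cH_B.
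\end{equation}

\section{Two spheres in a linear flow}\label{s1}
We use Bogovski\u{\i}'s theorem \cite[Theorem III.3.1]{Galdi}: on a bounded
Lipschitz domain, every $f\in L^2$ of mean zero is the divergence of some
$b\in H^1_0$ with $\|\nabla b\|_{L^2}\le C\|f\|_{L^2}$.

\begin{lmm}\label{ext}
Let $B$ be a finite union of balls of radius $R$ whose centres are at least
$2M_2R$ apart. For each divergence-free $v\in H^1(B)$ there is a unique
$Q_Bv\in\cH_B^\perp$ with $\nabla Q_Bv=\nabla v$ in $B$, and
\[
\|Q_Bv\|\le C(M_2)\|\nabla v\|_{L^2(B)}.
\]
On $\cH$, the map $Q_B$ is the orthogonal projection onto $\cH_B^\perp$.
\end{lmm}
\begin{proof}
By scaling, take $R=1$. On each ball, subtract from $v$ its mean and extend the
result to an $H^1_0$ field on the concentric ball of radius $M_2$. The divergence
of this field has mean zero in the annulus, so Bogovski\u{\i}'s theorem removes
it. These fields live on disjoint balls. By Poincar\'e's inequality, their sum
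has norm at most $C(M_2)\|\nabla v\|_{L^2(B)}$. Projecting the sum onto
$\cH_B^\perp$ does not change its gradient in $B$ and does not increase its norm.
Uniqueness and the last assertion follow from $\cH_B\cap\cH_B^\perp=\{0\}$.
\end{proof}

Now let $B=B(R\xi,R)\cup B(-R\xi,R)$ with $|\xi|>1$, and let $G$ be trace-free.
The disturbance caused by this pair when it settles in the flow $Gx$ is the
unique $w\in\cH$ such that
\begin{equation}\label{cell}
\nabla w=-G\ \text{ in }B,\qquad
\langle w,v\rangle=\ell_B(v)\quad\text{for all }v\in\cH_B .
\end{equation}
The field $s=|B(0,R)|^{-1}\int_B\Phi(\cdot-y)\,mg\,dy$ represents $\ell_B$ in
$\cH$, so
\[
w=s-Q_B(s+Gx).
\]

\begin{prpstn}\label{pair}
There is a linear map $\M(\xi)$, independent of $R$, such that
\begin{equation}\label{values}
w+Gx=\A(\xi)^{-1}\kappa g\pm R\,\M(\xi)[G]\qquad\text{in }B(\pm R\xi,R).
\end{equation}
Both $\A^{-1}$ and $\M$ are smooth on $\{|\xi|>1\}$. If $M_2\le|\xi|\le M_1$ and
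$|x|\ge4M_1R$, then
\begin{equation}\label{decay}
\Big|\nabla^k\Big(w-\frac KN\Big)(x)\Big|
\lesssim(1+R|G|)\frac{R^2}{|x|^{2+k}},\qquad k=0,1.
\end{equation}
\end{prpstn}
\begin{proof}
Write $w+Gx=(s-Q_Bs)+(Gx-Q_B(Gx))$. Both terms are constant on each ball. The
first is even in $x$, so it has the same value $U$ on the two balls. It solves
\eqref{cell} with $G=0$, so the drag on each ball is $-mg$, that is,
$\A(\xi)U=\kappa g$. Since $\kappa g$ may be any vector, $\A(\xi)$ is invertible.
The second term is odd in $x$ and linear in $G$, and by scaling its values on the
balls are proportional to $R$. This defines $\M$ and proves \eqref{values}.

To prove smoothness, realize a small displacement $(y_\alpha)$ of the centres by
the diffeomorphism $\Theta=\mathrm{id}+\sum_\alpha\chi_\alpha y_\alpha$. Here
$\chi_\alpha\in C_c^\infty$ equals $1$ near ball $\alpha$ and $0$ near any other
ball. The Piola transform
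$v\mapsto(\det\nabla\Theta)(\nabla\Theta)^{-1}v\circ\Theta$ is an isomorphism of
$\cH$ and acts on each ball as a translation. It turns \eqref{cell} into a
problem with fixed constraint and fixed right-hand side, for a coercive bilinear
form which depends smoothly on $(y_\alpha)$. Hence the solution is smooth in
$(y_\alpha)$. This argument applies to any number of balls.

Since $B\subset B(0,2M_1R)$, the field $s-K/N$ satisfies the bound \eqref{decay}
by the mean value theorem. Consider $q=Q_B(s+Gx)$, which solves the Stokes
equations outside $\overline B$ and is smooth there. As
$|\nabla s|\lesssim R^{-1}$, Lemma \ref{ext} gives
$\|q\|\lesssim R^{1/2}(1+R|G|)$. For a vector field $f\in C_c^\infty$, the same
lemma gives
\[
\Big|\int f\cdot q\Big|=|\langle\Phi*f,q\rangle|=|\langle Q_B(\Phi*f),q\rangle|
\lesssim R^2(1+R|G|)\,\|\nabla\Phi*f\|_{L^\infty(B)}.
\]
We conclude by letting $f$ tend to a Dirac mass at $x$, or to a first derivative
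of one.
\end{proof}

\section{First order terms of the velocities}\label{s2}
In this section the time is fixed.

\begin{prpstn}\label{vel}
Assume \textup{(A1)}, $\dm\ge8M_1R$ and $RS_2\le1$. Then
\begin{equation}\label{ode}
\dot x^i_+=\A(\xi_i)^{-1}\kappa g+v_i+e_i^+,\qquad
\dot\xi_i=\M(\xi_i)[G_i]+e_i^-,
\end{equation}
where
\[
\frac1N\sum_i\big(|e_i^+|^2+|e_i^-|^2\big)\lesssim\eta^2,\qquad\eta:=R(1+S_3).
\]
\end{prpstn}
\begin{proof}
Let $w_j$ solve \eqref{cell} for the pair $B^j$ and the matrix $G_j$, and note
that $R|G_j|\lesssim1$. Put $w=\sum_jw_j$ and $B=\bigcup_jB^j$. The balls
$D_i=B(x^i_+,2M_1R)\supset B^i$ are disjoint. On $D_i$ define
\[
\mathcal R_i(x)=\sum_{j\ne i}w_j(x)-v_i-G_i(x-x^i_+).
\]
For $x\in D_i$ and $j\ne i$ we have $|x-x_+^j|\ge\frac34d_{ij}\ge4M_1R$. So
\eqref{decay} and the mean value theorem for $K$ and $\nabla K$ give
\[
|\mathcal R_i|\lesssim RS_2\le\eta,\qquad
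|\nabla\mathcal R_i|\lesssim RS_3\le\eta\qquad\text{in }D_i .
\]

Since $\cH_B\subset\cH_{B^j}$ for all $j$, equations \eqref{weak} and
\eqref{cell} show that $w-u^N\in\cH_B^\perp$. The gradient of $w-u^N$ in $B^i$ is
$\nabla\mathcal R_i$. Therefore Lemma \ref{ext} gives
\begin{equation}\label{energy}
\|u^N-w\|^2\lesssim NR^3\eta^2 .
\end{equation}

Define $e_i^\pm$ by \eqref{ode}. By \eqref{values}, the field
\[
u^N-w+\mathcal R_i=u^N-v_i-\big(w_i+G_i(x-x_+^i)\big)
\]
takes the constant values $e_i^+\pm Re_i^-$ on the two balls of $B^i$. Averaging
over $B^i$ and using Sobolev's inequality, we get
\[
|e_i^+|\lesssim R^{-1/2}\|u^N-w\|_{L^6}+\eta\lesssim(R\sqrt N+1)\eta\lesssim\eta .
\]
Poincar\'e's inequality in $D_i$ controls the difference of the two values:
\[
R^3|e_i^-|^2\lesssim\|\nabla(u^N-w)\|_{L^2(D_i)}^2+R^3\eta^2 .
\]
It remains to sum over $i$ and to use \eqref{energy}.
\end{proof}

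\section{Proof of Theorem \ref{main}}\label{s3}
By (A3), $\rho$ is a uniform limit of curves which are continuous for $W_\infty$.
So it is weakly continuous, and its $L^\infty$ bound holds at every time. Lemma
\ref{count} gives $\dm\gtrsim N^{-1/2}$ and $S_2\lesssim1$, whence
$S_3\le S_2/\dm\lesssim\sqrt N$. Thus Proposition \ref{vel} applies for large
$N$, with $\eta\lesssim N^{-1/2}$.

\subsection{The discrete fields}
Let $\varepsilon=\sup_tW_\infty^{1/4}$, which tends to $0$, and let
$k\in\{0,1\}$. The kernel $\nabla^kK_\varepsilon$ has Lipschitz constant
$O(\varepsilon^{-3})$, and
$\|\nabla^k(K-K_\varepsilon)\|_{L^1}\lesssim\varepsilon$. Hence
\[
\|\nabla^kK_\varepsilon*\rho^N-\nabla^ku\|_\infty
\lesssim\varepsilon^{-3}W_\infty+\varepsilon\lesssim\varepsilon .
\]
In particular $u$ and $\nabla u$ are bounded and continuous on $[0,T]\times\R^3$.
Since $K_\varepsilon$ vanishes near $0$ and
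$|K-K_\varepsilon|\lesssim\varepsilon|x|^{-2}$, we also obtain
\[
v_i=u(x^i_+)+O(\varepsilon),\qquad
H_i:=G_i-\nabla u(x_+^i)
=\frac1N\sum_{j\ne i}\nabla(K-K_\varepsilon)(x^i_+-x^j_+)+O(\varepsilon).
\]
By Lemma \ref{count},
\begin{equation}\label{Hi}
|H_i|\lesssim\varepsilon+(Nd_i^2)^{-2/5}\lesssim1 .
\end{equation}
The kernel $\nabla(K-K_\varepsilon)$ is odd. Exchanging $i$ and $j$, we find for
fixed $\varphi\in C_c^1$
\begin{equation}\label{odd}
\Big|\frac1N\sum_i\varphi(t,x^i_+)H_i\Big|\lesssim\varepsilon+\frac1{N^2}
\sum_{0<d_{ij}\le\varepsilon}
\frac{|\varphi(t,x^i_+)-\varphi(t,x^j_+)|}{d_{ij}^2}\lesssim\varepsilon .
\end{equation}

\subsection{Passage to the limit}
The matrix-valued measures
$\nu^N=\frac1N\sum_iH_i\,\delta_{(x^i_+,\xi_i)}\,dt$ are trace-free, and
$|\nu^N|\lesssim\mu^Ndt$. Take a subsequence which realizes the lower limit in
\eqref{size} and along which $\nu^N$ converges weakly-$*$. By (A2), the limit is
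$H\mu$ with $H$ bounded. Then \eqref{odd} gives \eqref{mean}, and \eqref{Hi}
gives \eqref{size}.

Let $\psi\in C_c^1([0,T)\times\R^6)$. We integrate
$\frac d{dt}\frac1N\sum_i\psi(t,x^i_+,\xi_i)$ over $[0,T]$ and insert
\eqref{ode}:
\begin{multline*}
\int\psi(0)\,d\mu^N(0)+\int_0^T\!\!\int\Big(\partial_t\psi
+\nabla_x\psi\cdot(\A^{-1}\kappa g+u)+\nabla_\xi\psi\cdot\M[\nabla u]\Big)
d\mu^Ndt\\
+\int\nabla_\xi\psi\cdot\M[d\nu^N]=O(\varepsilon+N^{-1/2}).
\end{multline*}
All the measures are carried by $\{M_2\le|\xi|\le M_1\}$, where the integrands
are continuous with compact support. Letting $N\to\infty$ gives the weak form of
\eqref{model}.

Finally, $H=0$ in the first case of the theorem by \eqref{size}. The second case
reduces to the first, because $NW_\infty^3\gtrsim1$ by Lemma \ref{count}. In the
third case $H$ coincides $\mu$-almost everywhere with a function of $(t,x)$,
which vanishes by \eqref{mean}.\qed

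\section{Proof of Theorem \ref{counter}}\label{s4}
\subsection{The shielding term}
Take $R=1$ and $B=B(\xi,1)\cup B(-\xi,1)$. By the definition of $\M$, the vector
$\B(\xi)[G]$ is the mean of $Q_B(Gx)$ over $B(\xi,1)$. The classical Stokes flow
around one sphere with boundary value $Gx$ is
\[
q(x)=\frac52(x\cdot Ex)\Big(\frac x{|x|^5}-\frac x{|x|^7}\Big)
+\frac{Ex}{|x|^5}+\frac{\Omega x}{|x|^3},\qquad|x|\ge1,
\]
with pressure $5(x\cdot Ex)|x|^{-5}$. Extend it by $Gx$ inside the ball. Being
odd, it exerts no net force, so $q\in\cH_{B(0,1)}^\perp$. Hence
$\tilde q=q(\cdot-\xi)+q(\cdot+\xi)$ belongs to $\cH_B^\perp$, and
$\nabla\tilde q=G+O(|G||\xi|^{-3})$ in $B$. Lemma \ref{ext} with $M_2=2$ gives
$\|Q_B(Gx)-\tilde q\|\le C|G||\xi|^{-3}$. Averaging over $B(\xi,1)$ and using
Sobolev's inequality, we find $\B(\xi)[G]=q(2\xi)+O(|G||\xi|^{-3})$. This proves
(i). In particular, for a unit vector $e$,
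\begin{equation}\label{nonzero}
e\cdot Ge\ne0\quad\Longrightarrow\quad
\B(\tau e)[G]\ne0\ \text{ for all large }\tau .
\end{equation}

\subsection{Incompatibility of the two equations}
Write $\rho_0$ for the first marginal of $\mu_0$, and $u_0=K*\rho_0=u(0)$.

\begin{lmm}\label{both}
Assume \textup{(A1)--(A4)} and suppose that $\mu$ solves \eqref{printed}. If
$(x_0,\xi_0)$ is the only point of the support of $\mu_0$ above $x_0$, then
$\B(\xi_0)[\nabla u_0(x_0)]=0$.
\end{lmm}
\begin{proof}
Test \eqref{printed} and \eqref{model} with $\zeta(t)\varphi(x)\xi$, where
$\zeta\in C_c^\infty(0,T)$ and $\varphi\in C_c^\infty(\R^3)$ are nonnegative.
This is allowed because $\xi$ is bounded on the support of $\mu$. Subtracting and
using \eqref{mean}, we get
\[
\int\zeta\varphi\,\B(\xi)[\nabla u]\,d\mu=\int\zeta\varphi\,\M(\xi)[H]\,d\mu
=\int\zeta\varphi\,\big(\M(\xi)-\M(\xi_0)\big)[H]\,d\mu .
\]
By \eqref{model}, $\mu(t)$ tends weakly to $\mu_0$ as $t\to0$, outside a null set
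of times. Since $\nabla u$ is continuous, letting $\zeta$ concentrate at $0$
gives
\[
\Big|\int\varphi\,\B(\xi)[\nabla u_0]\,d\mu_0\Big|
\le C\int\varphi\,|\xi-\xi_0|\,d\mu_0,
\]
with $C$ independent of $\varphi$. Now take $\varphi(x_0)>0$ and shrink the
support of $\varphi$ to $x_0$. The probability measures
$\varphi\mu_0/\int\varphi\,d\mu_0$ tend to $\delta_{(x_0,\xi_0)}$, and the result
follows.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $e=\kappa g/|\kappa g|$ and $\xi_0=\tau e$. Let $\mu_0$ be the uniform
probability on the cone
\[
\big\{(x,\xi):\ |\xi-\xi_0|\le|x|\le\sqrt2\,x\cdot e\le1\big\}.
\]
Its only point above $x_0=0$ is $(0,\xi_0)$, and $\rho_0$ does not depend on
$\tau$. For $x\ne0$ in the support of $\rho_0$,
\[
e\cdot\nabla K(-x)e
=\frac34r_0|\kappa g|\,\frac{(x\cdot e)\big(3(x\cdot e)^2-|x|^2\big)}{|x|^5}>0 .
\]
So $e\cdot\nabla u_0(0)e>0$. For large $\tau$, \eqref{nonzero} and Lemma
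\ref{both} exclude \eqref{printed}.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Let $f(s)=c\,(1-s^2)_+^{1/4}$ have integral $1$, and let
\begin{equation}\label{rho0}
\rho_0=f\otimes f\otimes f .
\end{equation}
There are $x_0\in(-1,1)^3$ and a unit vector $e$ with
$e\cdot\nabla u_0(x_0)e\ne0$. Otherwise $u_0$ would be a rigid motion in this
cube, and $\rho_0\kappa g$ would be a gradient there by \eqref{stokes}. Then
$\rho_0$ would be constant on the sections of the cube orthogonal to $g$. This is
impossible, since $\rho_0$ is continuous, positive inside and zero on the
boundary.

By \eqref{nonzero}, we can choose $\xi_0$ with $|\xi_0|\ge3$ and
$\B(\xi_0)[\nabla u_0(x_0)]\ne0$. The choice does not depend on $r_0$, because
$u_0$ is proportional to $r_0$. Proposition \ref{exist} provides the
trajectories, with $\mathcal E_1=1$ for large $N$, and Lemma \ref{both} excludes
\eqref{printed}.
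\end{proof}

\appendix
\section{An estimate for the discrete sums}\label{appA}
\begin{lmm}\label{count}
Under \textup{(A3)} and \textup{(A4)} we have
$N^{-1}\lesssim W_\infty^3\lesssim\dm^2$ and, for all $i$ and $\varepsilon>0$,
\[
\frac1N\sum_{j:\,0<d_{ij}\le\varepsilon}\frac1{d_{ij}^2}
\lesssim\varepsilon+(Nd_i^2)^{-2/5}.
\]
In particular $S_2\lesssim1$.
\end{lmm}
\begin{proof}
Let $n(r)$ be the number of centres $x^j_+$ in the closed ball of radius $r$
around $x^i_+$. By the definition of $W_\infty$,
\[
\frac{n(r)}N\le\int_{B(x^i_+,r+W_\infty)}\rho\lesssim r^3+W_\infty^3
\lesssim r^3+\dm^2 .
\]
The case $r=0$ is the first claim. For $r\ge\dm$, comparing volumes gives also
$n(r)\lesssim(r/\dm)^3$. Since
\[
\min\big(N\dm^2,(r/\dm)^3\big)\le(N\dm^2)^{3/5}(r/\dm)^{6/5}=(Nr^2)^{3/5},
\]
we obtain $n(r)\lesssim Nr^3+(Nr^2)^{3/5}$. The indices with $r/2<d_{ij}\le r$
therefore contribute at most $4n(r)/(Nr^2)\lesssim r+(Nr^2)^{-2/5}$. We sum this
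over $r=2^kd_i\le2\varepsilon$, $k\ge0$. For the last claim take $\varepsilon=1$;
the remaining indices contribute at most $1$.
\end{proof}

\section{Control of the minimal distance for aligned pairs}\label{appB}
The argument below is a discrete form of the Schauder estimate by affine
approximation. The use of cancellations on a deformed grid is familiar from the
point vortex method \cite{GHL}.

\begin{prpstn}\label{exist}
Let $\rho_0$ be given by \eqref{rho0} and let $|\xi_0|\ge3$. There are $T>0$ and
solutions of \eqref{micro} which satisfy \textup{(A1)--(A4)} with
\[
\mu_0=\rho_0\otimes\delta_{\xi_0},\qquad|\xi_i-\xi_0|\le\tfrac12,\qquad
\rho\le8\|\rho_0\|_\infty,\qquad\dm\gtrsim N^{-1/3},\qquad
W_\infty\lesssim N^{-1/4}.
\]
\end{prpstn}
\begin{proof}
\textbf{Initial data.} Let $h=N^{-1/3}$. Write $N$ as a sum of integers $N_k$ of
order $h^{-2}$, and each $N_k$ as a sum of integers $N_{kl}$ of order $h^{-1}$.
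Cut $[-1,1]^3$ into slabs of $\rho_0$-mass $N_k/N$, these into columns of mass
$N_{kl}/N$, and these into boxes $P_i$ of mass $1/N$. Each edge of a box has
$f$-mass of order $h$, so its length lies between $ch$ and $Ch^{4/5}$. The
centres $a_i$ of the boxes are thus at least $ch$ apart. We write
$z_i=(x^i_+,\xi_i)$ and take $z_i(0)=(a_i,\xi_0)$. By the proof of Proposition
\ref{pair}, \eqref{micro} is a smooth differential equation as long as the
spheres do not touch.

For $h\le r\le1$ put $\omega(r)=r^{1/4}+(h/r)^{1/4}$, so that $\omega\le2$ and
$r\omega(r)\ge\max(h,r^2)$. Let $\lambda(t)$ be the least $\lambda\ge0$ with the
following properties at time $t$.
\begin{itemize}
\item[(a)] For all $i,j$, we have $|\xi_i-\xi_0|\le\lambda$ and
$|z_j-z_i-(a_j-a_i,0)|\le\lambda|a_j-a_i|$.
\item[(b)] For all $i$ and $r\in[h,1]$ there is a matrix $L$ with
$|L-\mathbb I|\le\lambda$ such that
\[
|x^j_+-x^i_+-L(a_j-a_i)|\le\lambda r\omega(r)\qquad\text{whenever }
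|a_j-a_i|\le4r.
\]
\end{itemize}
Moving the $z_i$ by at most $\delta$ changes $\lambda$ by $O(\delta/h)$, so
$\lambda$ is continuous. Also $\lambda(0)=0$. Suppose that $\lambda\le1/2$ on
$[0,t]$, with $t\le1$. We shall show that $\lambda(t)\lesssim t$. By (a),
$\dm\gtrsim h$ on this interval. Hence $\rho^N$ gives mass $O(r^3)$ to balls of
radius $r\ge h$, and $S_2\lesssim1$, $S_3\lesssim\log N$.

\smallskip
\textbf{Cancellation.} We claim that, for $h\le r\le1$ and
$\phi\in C^1_c(B(0,r))$ with $\int\phi=0$,
\begin{equation}\label{cancel}
\|\phi*\rho^N\|_\infty\lesssim r^4\omega(r)\|\nabla\phi\|_\infty .
\end{equation}
Normalize $\|\nabla\phi\|_\infty=1$ and fix $x$. We may assume that
$|x-x^i_+|\le r$ for some $i$. Take $L$ from (b) and set
$\psi(a)=\phi(x-x^i_+-L(a-a_i))$. Then $\psi$ has integral zero and is supported
in $B(a_i,4r)$. By (a), $\phi(x-x_+^j)$ also vanishes unless $|a_j-a_i|\le4r$,
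which leaves $O(Nr^3)$ indices. So (b) gives
\[
\phi*\rho^N(x)=\frac1N\sum_j\psi(a_j)+O(r^4\omega(r)).
\]
All edges have length at least $ch$. Thus, if $P_j$ meets $B(a_i,4r)$,
\[
\operatorname*{osc}_{P_j}\psi\lesssim\min(r,\operatorname{diam}P_j)
\lesssim h^{-2}|P_j\cap B(a_i,6r)| .
\]
Summing over $j$ gives $\frac1N\sum_j\psi(a_j)=\int\psi\rho_0+O(hr^3)$. Finally,
$\rho_0$ is H\"older continuous of exponent $1/4$, so
$\int\psi\rho_0=\int\psi\,(\rho_0-\rho_0(a_i))=O(r^{4+1/4})$. This proves
\eqref{cancel}.

\smallskip
\textbf{Truncated fields.} Let $u_r=K_r*\rho^N$, and let
$h\le r\le r'\le\min(2r,1)$. The mass bound gives $|u_r-u_{r'}|\lesssim r^2$. For
$k=1,2,3$, \eqref{cancel} applied to $\nabla^k(K_r-K_{r'})$ gives
$|\nabla^k(u_r-u_{r'})|\lesssim r^{2-k}\omega(r)$. As $u_1$ is bounded in
$W^{3,\infty}$, summing over dyadic scales yields
\[
\|u_r\|_{W^{2,\infty}}\lesssim1,\qquad
\|\nabla^3u_r\|_\infty\lesssim\frac{\omega(r)}r,\qquad
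\|u_r-u_h\|_{W^{1,\infty}}\lesssim r\omega(r).
\]
Since $\dm\gtrsim h$, we have $v_i=u_h(x^i_+)+O(h)$ and
$G_i=\nabla u_h(x^i_+)+O(h)$. By Proposition \ref{vel},
$|e_i^\pm|\lesssim\sqrt N\,R\log N\lesssim h$ for every $i$. Extend $\M(\xi)$ to
all matrices by $\M(\xi)[\mathbb I]=0$. Then, for every $r\in[h,1]$,
\begin{equation}\label{flow}
\dot z_i=F_r(t,z_i)+O(r\omega(r)),\qquad
F_r=\big(\A(\xi)^{-1}\kappa g+u_r,\ \M(\xi)[\nabla u_r]\big).
\end{equation}
On $\R^3\times B(\xi_0,1)$ we have $|F_r|+|\nabla F_r|\lesssim1$ and
$|\nabla^2F_r|\lesssim\omega(r)/r$.

\smallskip
\textbf{Propagation.} With $r=h$, \eqref{flow} gives $|\dot z_i|\lesssim1$ and
$|\dot z_j-\dot z_i|\lesssim|a_j-a_i|$. So (a) holds with $\lambda=Ct$. For
general $r$ and $|a_j-a_i|\le4r$, the difference $y=z_j-z_i$ is $O(r)$, and
Taylor's formula gives
\[
\dot y=\nabla F_r(t,z_i)\,y+O(r\omega(r)).
\]
The fundamental matrix $Y(t)=\mathbb I+O(t)$ of this linear system does not
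depend on $j$, and $y(t)=Y(t)(a_j-a_i,0)+O(t\,r\omega(r))$. So (b) holds with
$\lambda=Ct$, where $L$ is the upper left block of $Y(t)$. By continuity, the
solution exists and satisfies $\lambda\le1/2$ on an interval $[0,T]$ independent
of $N$, for all large $N$.

\smallskip
\textbf{Convergence.} Put $Z^N(t,a)=z_i(t)$ for $a\in P_i$, so that
$\mu^N(t)=Z^N(t)\#\rho_0$. For $N'\ge N$ let
$\delta(t)=\|Z^N(t)-Z^{N'}(t)\|_\infty$. Then $\delta(0)\lesssim h^{4/5}$. We use
\eqref{flow} for both systems with the same radius $r=h=N^{-1/3}$, so that both
errors are $O(h)$. For $k=0,1$,
\[
|\nabla^kK_h(y)-\nabla^kK_h(y')|
\lesssim|y-y'|\big((h+|y|)^{-2-k}+(h+|y'|)^{-2-k}\big).
\]
By the mass bounds for $\rho^N$ and $\rho^{N'}$, the two fields $F_h$ therefore
differ by $O(\delta|\log h|)$. They are uniformly Lipschitz, so
\[
\delta(t)\le\delta(0)+C\int_0^t\big(|\log h|\,\delta(s)+h\big)\,ds .
\]
Gronwall's lemma gives $\delta(t)\lesssim h^{4/5-Ct}\le h^{3/4}$ after reducing
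$T$. Thus $Z^N$ converges uniformly to a map $Z=(X,\Xi)$. The measure
$\mu(t)=Z(t)\#\rho_0$ satisfies (A2), and $W_\infty\lesssim h^{3/4}$. In the
limit, (a) gives $|X(t,a)-X(t,b)|\ge|a-b|/2$, whence
$\rho\le8\|\rho_0\|_\infty$. Finally $W_\infty^3/\dm^2\lesssim h^{1/4}\to0$.
\end{proof}

\end{document}
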